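\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{state}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem*{defNo}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{remNo}{Remark}

\newcommand{\BBR}{\mathbb{R}}
\newcommand{\BBA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\bar{\mathcal{K}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\vph}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_{\mathrm{v}}}
\newcommand{\ev}[1]{\partial^{(w)}_{#1}}
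\newcommand{\bev}[1]{\partial^{(\bar w)}_{#1}}
\newcommand{\ib}[3]{\{\!\{{#1},{#2}\}\!\}_{#3}}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}

\title{Symmetry algebras of Darboux-integrable\\ hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The whole algebra of higher symmetries, with its commutation relations, is
determined near a generic point for every analytic Darboux-integrable system
$u_{xy}=f(x,y,u,u_x,u_y)$, Lagrangian or not. It contains the images of two
matrix differential operators as commuting ideals. Their intersection is the
centre of the Vessiot Lie algebra of the system, and the quotient by their sum
is the algebra of its outer derivations. We also prove the conjecture that only
Darboux-integrable systems have such a pair of operators of full rank.
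\end{abstract}

\paragraph*{Introduction.}
We describe all higher symmetries of the hyperbolic systems
\begin{equation}\label{Sys}
\cE=\bigl\{F\equiv u_{xy}-f(x,y,u,u_x,u_y)=0\bigr\},\qquad
u={}^t(u^1,\dots,u^m),
\end{equation}
that are Darboux-integrable, i.e., have $m$ independent integrals in
$\cK=\ker D_y|_{\cE}$ and $m$ in $\bK=\ker D_x|_{\cE}$. Such systems have
symmetries $\square(\phi)$ and $\bar\square(\bar\phi)$, where $\square$,
$\bar\square$ are total differential operators and $\phi$, $\bar\phi$ are
arbitrary columns of integrals \cite{ZS,SS}.

Kiselev and van de Leur \cite{KvdL} considered Euler--Lagrange systems
$u_{xy}=f(x,y,u)$ with a constant kinetic matrix, with $\det f_u\neq0$, and with
$m$ minimal integrals $w$ subject to nondegeneracy conditions. They proved that
the image of the adjoint linearization $\square=(\ell_w^{(\gm)})^*$ with respect
to the momenta is closed under commutation, and they found the induced bracket
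from a Hamiltonian operator. Their theorem does not say whether there are other
symmetries. Without a Lagrangian, Sokolov and Startsev \cite{SS} constructed
operators of full rank for all Darboux-integrable systems. As noted in
\cite[\S3]{KvdL}, the images of those operators can miss symmetries and need not
be subalgebras. Later Startsev showed that all operators of this kind are
generated by at most $m$ of them \cite{St18}, and he proved the commutation
closure for scalar equations \cite{St20}. He also studied the conjecture that
operators of full rank in both directions force Darboux integrability. It is
known for $m=1$; for systems, \cite{St17} derives only \emph{formal} integrals
and leaves the existence of genuine ones open.

Our main result, Theorem~\ref{Main}, is the exact sequence of Lie algebras
\begin{equation}\label{Seq}
0\longrightarrow\mathfrak{z}(\gothg)\longrightarrow\cK^m\oplus\bK^m
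\xrightarrow{\ \square+\bar\square\ }\sym\cE
\longrightarrow\Der\gothg/\ad\gothg\longrightarrow0,
\end{equation}
together with formulas for all the brackets. It holds for every
Darboux-integrable system~\eqref{Sys}. Here $\gothg$ is the finite-dimensional
Vessiot algebra \cite{AFV} of $\cE$ and $\mathfrak z(\gothg)$ is its centre. The
last term can be nonzero already under the hypotheses of \cite{KvdL}, see
Example~\ref{ExAlg}. In addition, we prove the conjecture above
(Theorem~\ref{Converse}). We also extend the closure statement of \cite{KvdL} to
all systems~\eqref{Sys} (Proposition~\ref{Closure}) and its Hamiltonian formula
to all Euler--Lagrange ones (Theorem~\ref{EL}), whatever the number of integrals.

\begin{remNo}
The results are local. The function $f$ is real analytic on a connected open
set. The infinite prolongation $\cE^\infty$ has coordinates $x$, $y$, $u=u_0$,
$u_k=\dd_x^ku$, $\bar u_k=\dd_y^ku$ ($k\geq1$). By $\cF$ we denote the field of
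germs, at a point $p\in\cE^\infty$, of meromorphic functions of finitely many
coordinates; $\cK$ and $\bK$ are its subfields. A \emph{generic} point is a
point of the open dense set on which Lemmas~\ref{LInt} and~\ref{LNormal} hold.
Every statement has a mirror image under $x\leftrightarrow y$, whose objects
carry a bar. We do not require $\cE$ to be invariant under this exchange.
\end{remNo}

In section~1 we construct the integrals and the operators $\square$, prove the
conjecture, and bring Darboux-integrable systems to a normal form. Section~2
contains the commutation relations and the proof of~\eqref{Seq}. In section~3 we
return to Euler--Lagrange systems. For the standard notions we refer
to~\cite{Olver}.

\paragraph{1. Symmetry generators for $\cE$.}
The symmetries are the solutions $\vph\in\cF^m$ of $\ell(\vph)=0$, where
$\ell=D_xD_y-f_{u_x}D_x-f_{u_y}D_y-f_u$. We identify $\vph$ with the
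evolutionary field $\dd_\vph$. Thus $\sym\cE$ consists of the vector fields on
$\cE^\infty$ that annihilate $x,y$ and commute with $D_x,D_y$; in particular,
they preserve $\cK$ and $\bK$. We write $\ell_h(\vph)=\dd_\vph(h)$ for the
linearization of a function~$h$.

\begin{defNo}
Integrals $w^1,\dots,w^r\in\cK$ of orders $d_1,\dots,d_r\geq1$ are
\emph{independent} if the rows $\dd w^i/\dd u_{d_i}$ are linearly independent.
They form a \emph{minimal set} if they are analytic at $p$, these rows are
independent at $p$, and each element of $\cK$ is a function of $x$ and the
$w^i_k=D_x^k(w^i)$.
\end{defNo}

Let $\dv h=\Id h-D_x(h)\,\Id x-D_y(h)\,\Id y$ be the vertical differential. Let
$\Omega$ be the $\cF$-span of the components of $\theta_k=\dv u_k$ and
$\bar\theta_k=\dv\bar u_k$, and let $\Omega_k$ be the span of those of
$\theta_0,\dots,\theta_k$. The total derivatives act on forms by Lie derivatives
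and commute with $\dv$. Denote by $T$ the sum of all finite-dimensional
$D_y$-invariant subspaces of $\Omega$, and put $T_k=T\cap\Omega_k$. The
following lemma adapts a fact from control theory, the integrability of the
space of autonomous one-forms \cite{AMP}.

\begin{lemma}\label{LInt}
The numbers $\dim T_k/T_{k-1}$ do not depend on $p$ and stabilize at some
$r\leq m$. For $p$ in an open dense set there is a minimal set of $r$ integrals.
For any minimal set at such a point, the forms $\dv w^i_k$ are a basis of~$T$.
\end{lemma}

\begin{proof}
If a form $\omega$ involves $\bar\theta_j$ with $j\geq1$ maximal, then the
highest barred form in $D_y^i\omega$ is $\bar\theta_{j+i}$, so $\omega\notin T$.
Hence $T=\bigcup T_k$ and $T_0=0$. Since
$D_y\Omega_k\subset\Omega_k+\langle\bar\theta_1\rangle$, the space $T_k$ is the
largest $D_y$-invariant subspace of $\Omega_k$. It is therefore the last term of
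the decreasing sequence
\[
H_0=\Omega_k,\qquad H_{j+1}=\ker\bigl(D_y\colon H_j\to\Omega/H_j\bigr).
\]
These maps are $\cF$-linear. Gaussian elimination gives a basis of $T_k$ that
does not depend on $p$: its coefficients are rational in the partial derivatives
of $f$ and the coordinates, and they involve no $u_l$ with $l>k$. Next, $D_x$
preserves $T$ and keeps the row of coefficients of the highest $\theta_k$. So
$\dim T_k/T_{k-1}\leq m$ is nondecreasing, and it equals a constant $r$ for
$k\geq k_0$.

We claim that $\langle\Id x\rangle+T_k$ is a Frobenius system. Let
$\cF'\subset\cF$ consist of the germs independent of all $u_l$, $l>k$. Let
$\Omega'$ be the $\cF'$-span of $\theta_0,\dots,\theta_k$ and all
$\bar\theta_j$. Both are $D_y$-invariant, and $T'=T\cap\Omega'$ spans $T_k$. By
the definition of $T$, the quotient $N=\Omega'/T'$ has no nonzero
finite-dimensional $D_y$-invariant subspace. The map
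\[
\tau\colon T'\to\Lambda^2N,\qquad\omega\mapsto\dv\omega\bmod T',
\]
is $\cF'$-linear and commutes with $D_y$. The contractions $\iota_\lambda\beta$
of the elements $\beta\in\img\tau$ with the linear functionals $\lambda$ on $N$
span a finite-dimensional subspace of $N$. It is invariant, because
$D_y(\iota_\lambda\beta)=\iota_\lambda D_y\beta+\iota_{\lambda'}\beta$ with the
linear functional $\lambda'=D_y\circ\lambda-\lambda\circ D_y$. Hence it is zero,
and $\tau=0$. The claim now follows from
$\Id\omega=\Id x\wedge D_x\omega+\Id y\wedge D_y\omega+\dv\omega$.

Take a basis of $T_{k_0}$ adapted to the filtration. Let $p$ be a point where it
is analytic and where, for each $k\leq k_0$, the leading rows of its elements of
order $k$ are independent. By the Frobenius theorem, each $T_k$ with $k\leq k_0$
has a frame $\dv h_1,\dv h_2,\dots$ near $p$ with
$\Id h_j\in\langle\Id x\rangle+T_k$, so that $D_y(h_j)=0$. We choose the $w^i$
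among these functions for $k=1,\dots,k_0$ in turn. At step $k$ we complete the
leading rows at $p$ of the integrals already chosen to a basis of the leading
rows of $T_k$. By counting dimensions, the forms $\dv w^i_j$ with $d_i+j\leq k$
are a basis of $T_k$ for every $k$. If $h\in\cK$, then $\dv h\in T$. So $\Id h$
is a combination of $\Id x$ and the $\Id w^i_j$, and $h$ is a function of $x$
and the $w^i_j$. Finally, we have shown that $T=\cF\,\dv\cK$, which gives the
last assertion.
\end{proof}

Thus $\cE$ is Darboux-integrable exactly when $r=\bar r=m$.

\begin{defNo}
A column $\sigma=\sum_{i=0}^k\sigma_iD_x^i$ with $\sigma_i\in\cF^m$ is a
\emph{driver} \cite{St17} if $\sigma(h)\in\sym\cE$ for all analytic $h(x)$. An
$(m\times q)$-matrix $\square$ is a \emph{generating operator} if its columns
are drivers with $\cF$-independent leading coefficients and every driver equals
$\square\circ c$ for a column $c$ over the ring $\cK[D_x]$.
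\end{defNo}

For any column $\sigma$ as above we have
\begin{equation}\label{Driver}
\ell\circ\sigma=(D_x-f_{u_y})\circ\sigma\circ D_y+\sigma',\qquad
\sigma'=(D_y-f_{u_x})(\sigma_k)\,D_x^{k+1}+\dots,
\end{equation}
where $\sigma'$ contains only powers of $D_x$. So $\sigma$ is a driver if and
only if $\sigma'=0$. It follows that drivers map all of $\cK$ to $\sym\cE$ and
form a right $\cK[D_x]$-module. A generating operator can be \emph{cancelled}:
if $c$ is a nonzero column of linear or bilinear operators in $D_x$, then
$\square\circ c\neq0$, since the terms of highest total order survive. The
existence statement below is due to Startsev~\cite{St18}.

\begin{state}\label{PGen}
Every system \eqref{Sys} has a generating operator $\square$, with
$0\leq q\leq m$. It is unique up to a right factor invertible over $\cK[D_x]$.
The map $\square\colon\cK^q\to\sym\cE$ is injective, and its image annihilates
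$\bK$.
\end{state}

\begin{proof}
The coefficients of $D_x^k$ in the drivers of order at most $k$ form a
$\cK$-space $V_k$, and $V_k\subset V_{k+1}\subset\ker(D_y-f_{u_x})$. Vectors in
this kernel that are independent over $\cK$ are independent over $\cF$: apply
$D_y-f_{u_x}$ to a shortest relation having one coefficient equal to~$1$. So
$q=\dim\bigcup V_k\leq m$. Choose drivers $\square_1,\dots,\square_q$ such that,
for each $k$, the leading coefficients of those of order at most $k$ are a basis
of $V_k$. Induction on the order shows that they generate all drivers. By
cancellation they are a basis of the module, whence the uniqueness.

Let $\square(\phi)=0$ with $\phi\in\cK^q$. The driver $\square\circ\phi$ has no
free term, so it equals $\sigma\circ D_x$. Each $h(x)$ is a derivative, hence
$\sigma$ is a driver, $\sigma=\square\circ c$. Then $\phi=c\circ D_x$, which
forces $\phi=0$. Lastly, let $\bar h\in\bK$ and let $\sigma$ be a driver. On
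$\cK$ the composition $\ell_{\bar h}\circ\sigma$ acts as an operator $c$ in
$D_x$, with values in $\bK$. Thus $D_x\circ c=0$, so $c=0$.
\end{proof}

\begin{theor}\label{Converse}
If $\cE$ has $m$ drivers with independent leading coefficients, then
$\bar r=m$. Consequently, $\cE$ is Darboux-integrable if and only if
$q=\bar q=m$.
\end{theor}

\begin{proof}
Let $\square$ be the square matrix of these drivers and $k$ its order. For
$\omega\in\Omega$ define a row $\rho(\omega)$ of operators in $D_x$ by
$\omega(\dd_{\square(\phi)})=\rho(\omega)(\phi)$ for all $\phi=\phi(x)$. The map
$\rho$ is $\cF$-linear, and $\rho(D_x\omega)=D_x\circ\rho(\omega)$. It is
injective on $\Omega_\infty=\bigcup\Omega_j$, because
$\rho(\sum c_j\theta_j)=(\sum c_jD_x^j)\circ\square$ and a nonzero row cannot
annihilate all the $m$ leading coefficients. Therefore the $D_x$-invariant space
$(\bar\Omega_l+\Omega_\infty)\cap\ker\rho$ is finite-dimensional and lies in
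$\bar T$. On the other hand, $\rho(\bar\theta_j)$ is obtained by applying
$D_y^j$ to the coefficients of $\square$, so its order is at most $k$. Hence
$\rho$ has rank at most $m(k+1)$ on $\bar\Omega_l$, and
$\dim\bar T_l\geq m(l-k)$ for all $l$. Lemma~\ref{LInt} gives $\bar r=m$.

Together with the mirror statement this proves the `if' part. The `only if' part
is the theorem of \cite{SS}; it is obtained again in Theorem~\ref{Main}.
\end{proof}

In the rest of this section $\cE$ is Darboux-integrable. We write
$t=(x,w^i_k)$ and $\bar t=(y,\bar w^i_k)$ for the two lists of integrals. For a
Lie group $G$ with Lie algebra $\gothg$ and for $v\in\gothg$, let $R_v$ and
$L_v$ be the right- and left-invariant fields; in matrix notation, $R_v(g)=vg$
and $L_v(g)=gv$. We extend $R$ and $L$ linearly to $v\in\cF\otimes\gothg$. The
next lemma is a version for $\cE^\infty$ of the superposition theorem of
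Anderson, Fels and Vassiliou \cite{AFV}, which goes back to Vessiot; see also
\cite{Een} for the use of two commuting algebras of vector fields. We prove it
in the form that we need.

\begin{lemma}\label{LNormal}
For $p$ in an open dense set there are a Lie group $G$ of dimension
$n=\sum_i(d_i+\bar d_i)-m$ and coordinates $(t,\bar t,g)$ near $p$, with
$g\in G$ and $g(p)=1$, such that
\begin{equation}\label{Normal}
D_x=\frac{\dd}{\dd x}+\sum w^i_{k+1}\frac{\dd}{\dd w^i_k}+R_a,\qquad
D_y=\frac{\dd}{\dd y}+\sum\bar w^i_{k+1}\frac{\dd}{\dd\bar w^i_k}+L_{\bar a}
\end{equation}
for some $a\in\cK\otimes\gothg$ and $\bar a\in\bK\otimes\gothg$.
\end{lemma}

\begin{proof}
Take minimal sets from Lemma~\ref{LInt}; they remain minimal at nearby points.
The manifold of $k$-jets of solutions has dimension $2+m(2k+1)$. For large $k$
the functions $t,\bar t$ of order at most $k$ are independent on it at $p$, and
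$n$ further functions $z$ complete them to a chart. The same $z$ serve for all
larger $k$. Call the combinations of the $\dd/\dd z^j$ \emph{fibre fields}. Then
\eqref{Normal} holds with some fibre fields in place of $R_a$ and $L_{\bar a}$.
Choose $k_1$ such that these two fields do not involve $w^i_k,\bar w^i_k$ with
$k\geq k_1$, and put
\[
W^i_k=\dd/\dd w^i_k\ \ (k\geq k_1),\qquad
W^i_k=[W^i_{k+1},D_x]\ \ (k<k_1),\qquad
W_x=D_x-\sum w^i_{k+1}W^i_k.
\]
By descending induction we obtain, for each coordinate $t^\mu$, a field $W_\mu$
equal to $\dd/\dd t^\mu$ plus a fibre field. Define $\bar W_\nu$ in the same
way. The fields $D_x$ and $W^i_k$, $k\geq k_1$, commute with $D_y$ and
$\bar W^j_l$, $l\geq k_1$. By the Jacobi identity and the relations
$W_\mu(\bar t)=\bar W_\nu(t)=0$, we get $[W_\mu,\bar W_\nu]=0$ for all
$\mu,\nu$.

Only finitely many of these fields have a fibre part. So we can work on a
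manifold with the coordinates $z$ and finitely many of $t,\bar t$; the omitted
fields are coordinate fields, and no coefficient depends on the omitted
coordinates. Let $\gL$ and $\bar\gL$ be the commuting Lie algebras generated
there by the $W_\mu$ and by the $\bar W_\nu$. Move $p$ slightly so that both
span distributions of locally constant rank. A first integral of $\gL$ is
annihilated by $D_x$, hence is a function of $\bar t$. By the Frobenius theorem,
$\gL$ spans the tangent spaces of the slices $\bar t=\mathrm{const}$. All
commutators of the $W_\mu$ are fibre fields, so $\gL$ contains $n$ fibre fields
$X_j$ that are independent at $p$. Likewise we get $\bar X_j\in\bar\gL$.

Shift the coordinates so that $p$ is the origin. Let $\Phi_t$ be the
composition, in a fixed order, of the flows of the $W_\mu$ for the times
$t^\mu$, and define $\bar\Phi_{\bar t}$ similarly. Pass to the chart
\[
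(t,\bar t,z)\longmapsto\Phi_t\bar\Phi_{\bar t}(0,0,z)
=\bar\Phi_{\bar t}\Phi_t(0,0,z),
\]
which does not change the functions $t,\bar t$. In it $\bar\Phi_{\bar t}$ sends
$(t,0,z)$ to $(t,\bar t,z)$, and it preserves each field of $\gL$. Hence the
coefficients of the fields of $\gL$ do not depend on $\bar t$. Similarly, those
of $\bar\gL$ do not depend on $t$.

On the $z$-space we now have two commuting frames, $X_j|_{t=0}$ and
$\bar X_j|_{\bar t=0}$. A field that commutes with one frame has constant
coefficients in the other. So each frame spans a Lie algebra, and the two
algebras centralize each other. By Lie's theorems the $z$-space is a
neighbourhood of the unit in a group $G$, on which the second frame is
left-invariant and the first is right-invariant. For each fixed $t$ the fibre
part of $W_\mu$ commutes with all $\bar X_j|_{\bar t=0}$, so it is
right-invariant. This gives the first formula in \eqref{Normal}. The second one
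follows in the same way.
\end{proof}

We call $\gothg$ the \emph{Vessiot algebra} of $\cE$. Any presentation
\eqref{Normal} can be used below. For $\psi\in\cK^m$ put
\[
\ev{\psi}=\sum D_x^k(\psi^i)\frac{\dd}{\dd w^i_k},\qquad
\ell^{(w)}_a(\psi)=\ev{\psi}(a),\qquad
\nabla=D_x-\ad a,\qquad\bar\nabla=D_y+\ad\bar a,
\]
and define $\bev{\bar\psi}$ and $\ell^{(\bar w)}_{\bar a}$ likewise. Consider
the $n\times(m+n)$ matrix $\Delta$ over $\cK[D_x]$ given by
\[
\Delta(\psi,b)=\ell^{(w)}_a(\psi)-\nabla(b),\qquad b\in\cK\otimes\gothg .
\]
The equation $\Delta(\psi,b)=0$ says that $(a,b)$ is a zero-curvature
representation for the flow $\dot w=\psi$.

\begin{lemma}\label{LInverse}
There is a matrix $\Pi$ over $\cK[D_x]$ such that $\Delta\circ\Pi=1$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the right $\cK[D_x]$-module generated by the columns of
$\Delta$. Let $J\subset\cK\otimes\gothg$ be the $\cK$-space of its elements of
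order zero. We must show that $J=\cK\otimes\gothg$. For $v\in\cK\otimes\gothg$
we have $\nabla\circ v=\nabla(v)+v\circ D_x$, hence
$v\circ D_x\equiv-\nabla(v)$ modulo $\mathcal I$. Therefore $J$ is
$\nabla$-invariant and contains the vectors\footnote{These are the
characteristic elements of a zero-curvature representation \cite{Marvan}. Their
covariant derivatives form the cyclic bases used in \cite{Sak} to find the
evolution equations with a given matrix~$a$.}
\[
C_i=\sum\nolimits_k(-\nabla)^k\bigl(\dd a/\dd w^i_k\bigr).
\]
Let $\vartheta=\dv g\cdot g^{-1}$ be the vertical part of the Maurer--Cartan
form. From $D_x(g)=ag$ and integration by parts we get
\[
\nabla\vartheta=\dv a=\sum\nolimits_iC_i\,\dv w^i+\nabla\beta,
\qquad\beta\in T\otimes\gothg .
\]
If a $\cK$-linear functional $\lambda$ vanishes on $J$, then so does the
$\cK$-linear functional $\lambda'=D_x\circ\lambda-\lambda\circ\nabla$, and
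$D_x\bigl(\lambda(\vartheta-\beta)\bigr)=\lambda'(\vartheta-\beta)$. So the
forms $\lambda(\vartheta-\beta)$ span a finite-dimensional $D_x$-invariant space
and lie in $\bar T$. Thus $\lambda(\vartheta)\in T+\bar T$. By Lemma~\ref{LInt}
this sum is spanned by the $\dv w^i_k$ and $\dv\bar w^i_k$, modulo which the
components of $\vartheta$ are independent. Hence $\lambda=0$.
\end{proof}

\paragraph{2. Commutation relations in $\sym\cE$.}
We begin with the closure property, which needs neither a Lagrangian nor any
integrals. For $m=1$, formula \eqref{Bracket} is \cite[Theorem~3.11]{St20}. By
$\dd_\vph(\square)$ we mean the operator obtained by applying $\dd_\vph$ to the
coefficients of $\square$.

\begin{state}\label{Closure}
Let $\square$ be a generating operator of an arbitrary system \eqref{Sys}. Then
$\img\square=\square(\cK^q)$ is an ideal in $\sym\cE$. Moreover,
$[\square(\phi),\square(\phi')]=\square([\phi,\phi']_\square)$, where
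\begin{equation}\label{Bracket}
[\phi,\phi']_\square=\dd_{\square(\phi)}(\phi')-\dd_{\square(\phi')}(\phi)
+\ib{\phi}{\phi'}{\square}
\end{equation}
is a Lie bracket on $\cK^q$ and $\ib{\,}{\,}{\square}$ is a unique bilinear
operator in $D_x$. Its coefficients belong to $\cK$.
\end{state}

\begin{proof}
For $\vph\in\sym\cE$ and $\phi\in\cK^q$ we have
\[
[\vph,\square(\phi)]=\square\bigl(\dd_\vph(\phi)\bigr)
+\bigl(\dd_\vph(\square)-\ell_\vph\circ\square\bigr)(\phi).
\]
On $\cK^q$ the last operator acts as an operator in $D_x$, and its values are
symmetries. So its columns are drivers, and it factors through $\square$ over
$\cK[D_x]$. Thus $\img\square$ is an ideal.

The commutator $[\square(\phi),\square(\phi')]$ is the image of the first two
terms of \eqref{Bracket} plus
$\gamma(\phi,\phi')=\dd_{\square(\phi)}(\square)(\phi')
-\dd_{\square(\phi')}(\square)(\phi)$. Hence $\gamma$ takes values in
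$\sym\cE$. On $\cK^q$ it is a bilinear operator in $D_x$. By the Leibniz rule we
can write it as
\[
\gamma(\phi,\phi')=\sum\nolimits_{i,j,k}\sigma^{ij}_k
\bigl(D_x^k(\phi_i)\cdot\phi'_j\bigr)
\]
with columns $\sigma_k^{ij}$ of operators in $D_x$. Let $\phi_i=e^{\lambda x}$
and $\phi'_j=e^{-\lambda x}h(x)$ be the only nonzero components. Then
$\sum_k\lambda^k\sigma^{ij}_k(h)$ is a symmetry for all $\lambda\in\BBR$ and all
$h$. So each $\sigma_k^{ij}$ is a driver and factors through $\square$, which
gives \eqref{Bracket}. Uniqueness follows by cancellation. The bracket is a Lie
bracket because $\square$ is injective.
\end{proof}

For $\delta\in\Der\gothg$, let $Z_\delta$ be the field on $G$ that generates the
local automorphisms $\exp v\mapsto\exp(e^{-s\delta}v)$. It vanishes at the unit.
For constant $v,v'\in\gothg$ we have
\begin{equation}\label{Rel}
\begin{gathered}
{}[R_v,R_{v'}]=-R_{[v,v']},\qquad[L_v,L_{v'}]=L_{[v,v']},\qquad
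[R_v,L_{v'}]=0,\\
[Z_\delta,R_v]=R_{\delta v},\quad[Z_\delta,L_v]=L_{\delta v},\quad
[Z_\delta,Z_{\delta'}]=Z_{[\delta,\delta']},\quad Z_{\ad v}=L_v-R_v.
\end{gathered}
\end{equation}
We can now state the main theorem.

\begin{theor}\label{Main}
Let the system \eqref{Sys} be Darboux-integrable, let $p$ be generic, and let
$\square$, $\bar\square$ be generating operators. Then the following statements
hold.
\begin{enumerate}
\item The symmetries of $\cE$ are exactly the fields
\begin{equation}\label{General}
X=\bigl(\ev{\psi}+R_b\bigr)+\bigl(\bev{\bar\psi}+L_{\bar b}\bigr)+Z_\delta,
\end{equation}
where $\delta\in\Der\gothg$, the components of $\psi,b$ lie in $\cK$, those of
$\bar\psi,\bar b$ lie in $\bK$, and
\begin{equation}\label{ZCR}
\ell^{(w)}_a(\psi)-\nabla(b)+\delta a=0,\qquad
\ell^{(\bar w)}_{\bar a}(\bar\psi)-\bar\nabla(\bar b)+\delta\bar a=0.
\end{equation}
The data of a commutator $[X,X']$ are $[\delta,\delta']$ and
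\begin{equation}\label{Comm}
\begin{aligned}
\psi''&=\ev{\psi}\psi'-\ev{\psi'}\psi,&
b''&=\ev{\psi}b'-\ev{\psi'}b-[b,b']+\delta b'-\delta'b,\\
\bar\psi''&=\bev{\bar\psi}\bar\psi'-\bev{\bar\psi'}\bar\psi,&
\bar b''&=\bev{\bar\psi}\bar b'-\bev{\bar\psi'}\bar b+[\bar b,\bar b']
+\delta\bar b'-\delta'\bar b.
\end{aligned}
\end{equation}
\item We have $q=\bar q=m$, and \eqref{Seq} is an exact sequence of Lie
algebras. Its second term carries the brackets \eqref{Bracket}, and its last map
sends $X$ to the class of $\delta$.
\item There are matrices $A=\ell_w\circ\square$, $B$, $P$, $Q$ over $\cK[D_x]$
such that $\dd_{\square(\phi)}=\ev{A\phi}+R_{B\phi}$ and $PA+QB=1$. In these
terms,
\begin{multline}\label{Explicit}
\ib{\phi}{\phi'}{\square}
=P\bigl(\ev{A\phi}(A)\phi'-\ev{A\phi'}(A)\phi\bigr)\\
+Q\bigl(\ev{A\phi}(B)\phi'-\ev{A\phi'}(B)\phi-[B\phi,B\phi']\bigr).
\end{multline}
\item The image of $A$ is closed under commutation, and $A$ alone determines the
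bracket: $\ib{\,}{\,}{\square}$ is the only bilinear operator in $D_x$ such that
\[
\ev{A\phi}(A)\phi'-\ev{A\phi'}(A)\phi=A\bigl(\ib{\phi}{\phi'}{\square}\bigr).
\]
\end{enumerate}
\end{theor}

\begin{rem}
By statement~2, the codimension of $\img\square+\img\bar\square$ in $\sym\cE$ is
at most $n^2$. The equality $\sym\cE=\img\square\oplus\img\bar\square$ holds if
and only if $\gothg$ has zero centre and only inner derivations, for instance if
$\gothg$ is semisimple. Statement~4 carries the identity
$\ib{\,}{\,}{\square}=\ib{\,}{\,}{A}$ of \cite{KvdL} over to systems for which
$A$ is not Hamiltonian.
\end{rem}

\begin{proof}[Proof of Theorem~\textup{\ref{Main}}]
Let $\cA$ be the Lie algebra of vector fields on $\cE^\infty$ that annihilate
$\bK$ and commute with $D_y$. By \eqref{Normal}, the fields $\dd/\dd t^\mu$ and
$R_v$, $v\in\gothg$, commute with $D_y$. Hence $\cA$ consists of the fields
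$\sum c^\mu\,\dd/\dd t^\mu+R_b$ with $c^\mu\in\cK$ and $b\in\cK\otimes\gothg$
(the sum may be infinite). The mirror algebra $\bar\cA$ is described in the same
way by $\dd/\dd\bar t^\nu$ and $L_v$, so $[\cA,\bar\cA]=0$. Let $\mathcal N$ be
the space of fields that normalize both $\cA$ and $\bar\cA$. It contains $\cA$
and $\bar\cA$. It contains $\sym\cE$ too, because symmetries commute with
$D_x,D_y$ and preserve $\cK,\bK$.

\emph{Statement 1.} We use the following observation. If all derivatives
$\dd\zeta/\dd t^\mu$ of a meromorphic germ $\zeta(t,t')$ are independent of the
remaining variables $t'$, then $\zeta=b(t)+\zeta_1(t')$. Indeed, put
$b=\zeta(t,t'_0)$ for a nearby value $t'_0$ at which the denominator of $\zeta$
is not identically zero.

Let $X$ be a symmetry, $\psi=X(w)\in\cK^m$, and $\bar\psi=X(\bar w)\in\bK^m$.
Then $X-\ev{\psi}-\bev{\bar\psi}$ is a fibre field $R_\zeta\in\mathcal N$, with
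$\zeta\in\cF\otimes\gothg$. Since $[\dd/\dd t^\mu,R_\zeta]\in\cA$, the
derivatives $\dd\zeta/\dd t^\mu$ depend on $t$ only. So there is
$b\in\cK\otimes\gothg$ such that $R_\zeta-R_b\in\mathcal N$ is independent of
$t$. Expand this field in the left-invariant frame and repeat the argument with
$\bar t$. We get $R_\zeta=R_b+L_{\bar b}+Z$, where $\bar b\in\bK\otimes\gothg$
and $Z\in\mathcal N$ is a field on $G$ alone.

For $v\in\gothg$ the field $[Z,R_v]$ lies in $\cA$ and is independent of $t$.
Hence it equals $R_{\delta v}$ for a constant linear map $\delta$, which is a
derivation by the Jacobi identity. Now $Z-Z_\delta$ commutes with all $R_v$. So
it is left-invariant, and we absorb it into $L_{\bar b}$. This proves that $X$
has the form \eqref{General}.

For any field \eqref{General}, formulas \eqref{Normal} and \eqref{Rel} give
$[X,D_x]=R_e$ and $[X,D_y]=L_{\bar e}$, where $e$ and $\bar e$ are the left-hand
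sides of \eqref{ZCR}. So \eqref{ZCR} is the symmetry condition. Formula
\eqref{Comm} follows from \eqref{Rel}.

\emph{The image of $\square$.} Let $(\alpha,\beta)$ be a column over $\cK[D_x]$
with $\Delta\circ(\alpha,\beta)=0$. Then $\ev{\alpha h}+R_{\beta h}$ is a
symmetry for each $h\in\cK$, and its value on $u$ defines a driver. Conversely,
let $\sigma$ be a driver. By Proposition~\ref{PGen}, $\dd_{\sigma(h)}\in\cA$.
Hence $\dd_{\sigma(h)}=\ev{\alpha h}+R_{\beta h}$ for operators $\alpha,\beta$
in $D_x$. They take values in $\cK$ for all $h(x)$, so their coefficients lie in
$\cK$, and $\Delta\circ(\alpha,\beta)=0$ by \eqref{ZCR}. Thus the module of
drivers is isomorphic to the kernel $M$ of $\Delta$ in $\cK[D_x]^{m+n}$. The
columns of $\square$ correspond to a basis $\binom AB$ of $M$, and
$A=\ell_w\circ\square$.

By Lemma~\ref{LInverse}, $1-\Pi\circ\Delta$ is a projection onto $M$, and
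$\cK[D_x]^{m+n}\cong M\oplus\cK[D_x]^n$. The ring $\cK[D_x]$ embeds in a skew
field, so the ranks agree and $q=m$. Expanding the columns of the projection in
the basis of $M$, we define $P$ and $Q$ by
\[
1-\Pi\circ\Delta=\binom AB\circ\bigl(P\ \ Q\bigr).
\]
Multiplication by $\binom AB$ on the right yields $PA+QB=1$. The same identity
shows that each solution of $\Delta(\psi,b)=0$ equals $(A\phi,B\phi)$ with
$\phi=P\psi+Qb$. Therefore
\begin{equation}\label{Image}
\img\square=\sym\cE\cap\cA,\qquad\text{and likewise}\qquad
\img\bar\square=\sym\cE\cap\bar\cA .
\end{equation}

\emph{Statement 2.} Suppose that a field \eqref{General} is zero. Then
$\psi=\bar\psi=0$. At $g=1$ we get $b+\bar b=0$, so $b=-\bar b=c$ is a constant
element of $\gothg$. By \eqref{Rel}, $Z_\delta=Z_{\ad c}$, that is,
$\delta=\ad c$. Hence the class of $\delta$ modulo $\ad\gothg$ depends only on
$X$. By \eqref{Comm}, the map so defined is a homomorphism.

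This map is onto. Indeed, for any $\delta$ the first equation in \eqref{ZCR} has
the solution $(\psi,b)=-\Pi(\delta a)$, and the second one is solved in the same
way.

If $\delta=\ad c$, we absorb $Z_\delta=L_c-R_c$ into the other terms and may
take $\delta=0$. Then by \eqref{ZCR} each of the two brackets in \eqref{General}
is a symmetry. By \eqref{Image}, the kernel of our map is
$\img\square+\img\bar\square$.

The two images commute, so $\square+\bar\square$ is a homomorphism by
Proposition~\ref{Closure}. Both operators are injective, hence its kernel is
isomorphic to $\img\square\cap\img\bar\square$. The computation for the zero
field, with $\delta=0$, shows that this intersection lies in the set of fields
$R_c=L_c$ with $c\in\mathfrak z(\gothg)$. All these fields do lie in the
intersection, by \eqref{ZCR} and \eqref{Image}.

\emph{Statements 3 and 4.} A bilinear differential operator is determined by its
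values on functions of $x$. For such $\phi,\phi'$, the data $(\psi'',b'')$ of
the commutator $[\square(\phi),\square(\phi')]$ are the values of $A$ and $B$ on
$\ib{\phi}{\phi'}{\square}$. So this bracket equals $P\psi''+Qb''$, which is
\eqref{Explicit} by \eqref{Comm}. The formula for $\psi''$ is the identity in
statement~4, and it implies that $\img A$ is closed under commutation. The $m$
leading rows of $\ell_w$ are independent, so comparison of the terms of highest
order shows that $\ell_w$ can be cancelled on the left. The same holds for
$\square$, hence for $A$. This gives the uniqueness.
\end{proof}

\begin{example}
Let $G$ be a matrix Lie group and consider $g_{xy}=g_xg^{-1}g_y$, cf.\
\cite{AFV}. The components of $w=g_xg^{-1}$ and $\bar w=g^{-1}g_y$ are minimal
sets, and \eqref{Normal} holds with $a=w$, $\bar a=\bar w$. Here
$\square(\phi)=\phi g$, $A=D_x-\ad w$, $B=Q=1$, and $P=0$. Formula
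\eqref{Explicit} gives $\ib{\phi}{\phi'}{\square}=-[\phi,\phi']$. Thus every
finite-dimensional real Lie algebra occurs in \eqref{Seq}. For an abelian group
we get the wave equation $u_{xy}=0$. Its constant shifts lie in both images, and
the linear maps of $u$ represent $\Der\gothg=\mathfrak{gl}_m$, so the bound
$n^2$ is attained.
\end{example}

\begin{example}\label{ExAlg}
Let $\BBA$ be a finite-dimensional commutative associative real algebra with
unit. Consider the system $u_{xy}=e^{2u}$ for $u\in\BBA$. It has the integrals
$w=u_x^2-u_{xx}$ and $\bar w=u_y^2-u_{yy}$. Since $f_u$ is invertible, $T_1=0$,
so their components are minimal sets. Put $v=e^{-u}$. Then $v_{xx}=wv$,
$v_{yy}=\bar wv$, and $v_xv_y-vv_{xy}=1$. Hence \eqref{Normal} holds with
\[
g=\begin{pmatrix}v&-v_y\\v_x&-v_{xy}\end{pmatrix}\in SL_2(\BBA),\qquad
a=\begin{pmatrix}0&1\\w&0\end{pmatrix},\qquad
\bar a=\begin{pmatrix}0&-\bar w\\-1&0\end{pmatrix}.
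\]
There are no drivers of order zero, so $\square=\frac12D_x+u_x$ is generating.
The algebra $\gothg=\mathfrak{sl}_2\otimes\BBA$ has zero centre. By Whitehead's
lemma, each class of outer derivations has a unique representative that vanishes
on $\mathfrak{sl}_2\otimes1$. By Schur's lemma it equals $1\otimes d$ with
$d\in\Der\BBA$. The symmetry $\vph=d(u)$ has $\delta=-1\otimes d$. Therefore
\[
\sym\cE\cong\bigl(\img\square\oplus\img\bar\square\bigr)\rtimes\Der\BBA .
\]
For $\BBA=\BBR[\varepsilon]/(\varepsilon^2)$ and $u=u^1+\varepsilon u^2$ the
system reads $u^1_{xy}=e^{2u^1}$, $u^2_{xy}=2u^2e^{2u^1}$. Up to rescaling, this
is the system related to the Kaup--Boussinesq equation in
\cite[Example~3]{KvdL}. We conclude that the two families of symmetries
constructed there span a subalgebra of codimension exactly one. A complement is
spanned by the scaling $u^2\,\dd/\dd u^2$.
\end{example}

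\paragraph{3. Euler--Lagrange systems.}
Now let $\kappa F=\bE(\cL)$ be the Euler--Lagrange expression of a Lagrangian
$\cL$, where $\kappa(x,y,u,u_x,u_y)$ is an invertible analytic matrix. We do not
assume Darboux integrability. Let $w={}^t(w^1,\dots,w^r)$, $r\leq m$, be a
minimal set at a generic point. Off the equation we have
$D_y(w)=\tilde\Gamma(F)$ for an operator $\tilde\Gamma$ in $D_x$. Let $\Gamma$
be its restriction to $\cE^\infty$. We linearize this relation and then compare
the terms with $D_y$, which gives
\begin{equation}\label{Gamma}
D_y\circ\ell_w=\Gamma\circ\ell,\qquad\ell_w=\Gamma\circ(D_x-f_{u_y}).
\end{equation}
It is known that $\kappa^{-1}\Gamma^*$ maps integrals to symmetries
\cite{Kis,St06}. We show that it is generating and find its bracket.

\begin{theor}\label{EL}
The operator $\square=\kappa^{-1}\Gamma^*$ is generating; in particular, $q=r$.
The operator
$A=\ell_w\circ\square=\square^*\circ\kappa\,(D_x-f_{u_y})\circ\square$ has
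coefficients in $\cK$ and is Hamiltonian, and
\begin{equation}\label{Ham}
\bigl(\ib{\phi}{\phi'}{\square}\bigr)_i=\sum_{k\geq0}(-D_x)^k
\Bigl\langle\phi',\frac{\dd A}{\dd w^i_k}(\phi)\Bigr\rangle .
\end{equation}
\end{theor}

\begin{proof}
By the Helmholtz condition, $\kappa\ell$ is self-adjoint. Hence $\kappa$ is
symmetric, $\kappa\ell=\ell^*\kappa$, and the coefficient
$\hat B=\kappa(D_x-f_{u_y})$ of $D_y$ in $\kappa\ell$ is skew-adjoint. The
adjoint of the first equation in \eqref{Gamma} is
$\kappa\ell\circ\square=-\ell_w^*\circ D_y$, so the columns of $\square$ are
drivers. By the second equation their leading coefficients are
$\pm\kappa^{-1}\,{}^t(\dd w^i/\dd u_{d_i})$, which are independent.

Let $\sigma$ be any driver and put $\wp=\sigma^*\circ\hat B$. Multiply
\eqref{Driver} by $\kappa$ and take the adjoint; the result is
$\sigma^*\kappa\ell=D_y\circ\wp$. Since $\ell(\theta_0)=0$, the form
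$\wp(\theta_0)$ is annihilated by $D_y$. By Lemma~\ref{LInt} it is a combination
of the $\dv w^i_k$. These forms are independent and annihilated by $D_y$, so the
coefficients lie in $\cK$. Thus $\wp=c\circ\ell_w$ for a row $c$ over
$\cK[D_x]$. By \eqref{Gamma}, $\sigma^*\kappa\ell=c\circ\Gamma\circ\ell$. The
leading term of $\ell$ is $D_xD_y$, so we may cancel it and get
$\sigma=\square\circ c^*$. Hence $\square$ is generating.

The second equation in \eqref{Gamma} gives
$A=\square^*\circ\hat B\circ\square$, so $A$ is skew-adjoint. Its coefficients
lie in $\cK$ because it preserves $\cK^r$.

The rest is the standard action of Noether symmetries on conservation laws
\cite[\S5.3]{Olver}. We work off the equation and put $E=\kappa F$. We write
$\simeq$ for equality modulo divergences of expressions that vanish on
$\cE^\infty$. For $H\in\cK$, integration by parts gives
\[
D_y(H)\simeq\langle S_H,E\rangle,\qquad
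S_H=\kappa^{-1}\tilde\Gamma^*(\bE_wH),
\]
where $\bE_w$ is the variational derivative with respect to $w$. Take
$H_1,H_2\in\cK$ and write $S_j=S_{H_j}$. The Euler operator annihilates the
divergence $\langle S_1,E\rangle$. With the Helmholtz condition this means that
$\dd_{S_1}(E)=-\ell_{S_1}^*(E)$. Hence
\[
D_y\bigl(\dd_{S_1}H_2\bigr)\simeq\langle\dd_{S_1}S_2,E\rangle
-\langle S_2,\ell_{S_1}^*(E)\rangle\simeq\langle[S_1,S_2],E\rangle .
\]
On $\cE^\infty$ the function $\dd_{S_1}H_2$ equals
$H_3=\ev{A\bE_wH_1}(H_2)\in\cK$. So $S=[S_1,S_2]-S_{H_3}$ satisfies
$\langle S,E\rangle=D_x\Theta_1(E)+D_y\Theta_2(E)$ for some total differential
operators $\Theta_1,\Theta_2$. Linearize this identity, restrict it to
$\cE^\infty$, and cancel $\kappa\ell$. We obtain
${}^tS=D_x\circ\Theta_1+D_y\circ\Theta_2$ there. The adjoint of this equality,
applied to $1$, gives $S=0$. Therefore
\begin{equation}\label{Noether}
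\bigl[\square(\bE_wH_1),\square(\bE_wH_2)\bigr]=\square(\bE_wH_3).
\end{equation}

Modulo $D_x(\cK)$, the function $H_3$ is the skew-symmetric bracket
$\{H_1,H_2\}=\langle\bE_wH_2,A\bE_wH_1\rangle$. Applying $\ell_w$ to
\eqref{Noether}, we see that $H\mapsto\ev{A\bE_wH}$ takes this bracket to the
commutator. Evaluated on a third function, this is the Jacobi identity, so $A$
is Hamiltonian. Finally, take $H_1=\langle\phi(x),w\rangle$ and
$H_2=\langle\phi'(x),w\rangle$. Then $H_3=\langle\phi',A\phi\rangle$, and
\eqref{Noether} gives \eqref{Ham} for functions of $x$. This suffices, because
both sides are bilinear differential operators.
\end{proof}

\begin{cor}\label{OneSide}
An Euler--Lagrange system \eqref{Sys} with $m$ independent integrals in
$\ker D_y$ is Darboux-integrable. Its symmetry algebra is given by
Theorem~\ref{Main} with $\square=\kappa^{-1}\Gamma^*$.
\end{cor}

\begin{proof}
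Theorem~\ref{EL} gives $q=r=m$, and then Theorem~\ref{Converse} gives
$\bar r=m$.
\end{proof}

\begin{rem}
In \cite{KvdL} the matrix $\kappa$ is constant, $f=f(x,y,u)$, and
$\gm=-\frac12\kappa u_x$. Then $\Gamma=-\frac12\ell_w^{(\gm)}\kappa$ and
$\square=-\frac12(\ell_w^{(\gm)})^*$. So Proposition~\ref{Closure} and
Theorem~\ref{EL} give the three statements of the main theorem in \cite{KvdL},
without the conditions $\det f_u\neq0$ and $r=m$ and for general $\kappa$ and
$f$. The derivation of \eqref{Noether}, and hence of the closure and of
\eqref{Ham}, does not use analyticity once a minimal set is given. By
Corollary~\ref{OneSide}, the sequence \eqref{Seq} applies to every analytic
system covered by that theorem.
\end{rem}

\paragraph*{Discussion.}
The outer terms of \eqref{Seq} are the cohomology spaces $H^0(\gothg,\gothg)$
and $H^1(\gothg,\gothg)$. So whether the operators $\square$ and $\bar\square$
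produce every symmetry, and produce it only once, is a question about a
finite-dimensional Lie algebra. Once the matrix $a$ is known, the operators $A$,
$B$, $P$, $Q$ and $\Pi$ are found by linear algebra over $\cK[D_x]$. The
construction of $a$ itself in Lemma~\ref{LNormal} requires the integration of
ordinary differential equations.

We have not considered singular points or global questions. For systems that are
not Darboux-integrable, Proposition~\ref{Closure} still provides the ideals
$\img\square$ and $\img\bar\square$, but we do not describe the quotient by
their sum.

\end{document}
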